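\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\Le}{|\ln\eps|}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the $\Gamma$--limit for zigzag walls]{A short proof of
  the $\Gamma$--limit for charged magnetic zigzag domain walls}
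\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A charged domain wall in a thin ferromagnetic film can lower its stray field
  energy by folding into a zigzag. Kn\"upfer and Shi have shown that the
  corresponding micromagnetic energy $\Gamma$--converges to an anisotropic line
  energy, for every value $\lam\geq0$ of the stray field strength. We give a
  short and self--contained proof of their theorem. Up to a vanishing error, the
  whole energy is bounded from below by the quadratic form with Fourier symbol
  $|\xi|+\lam\xi_1^2/|\xi|$. We replace this symbol by its convex envelope,
  which is the limit energy density. Since a norm in the plane is a positive
  superposition of the functions $|\xi\cdot e|$, the lower bound reduces to the
  triangle inequality for finite differences in a single direction. The same
  estimates control the stray field of the recovery sequence.
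\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results}

When two domains of a thin uniaxial ferromagnetic film meet head to head, the
wall between them carries a net magnetic charge. The wall can dilute this charge
at the price of additional length, and in experiments it is seen to fold into a
zigzag \cite{HS}. Kn\"upfer and Shi \cite{KS} have described this effect by a
$\Gamma$--limit in which the wall becomes a curve with an anisotropic line
tension. In this note we give a short proof of their theorem. The main point is
that the line tension is the convex envelope of a Fourier symbol, and that the
convexification can be carried out directly in Fourier space.

\medskip

\textbf{Setting.} We recall the model of \cite{KS}. Let $\ell>0$ and
$Q_\ell:=\R\times(\R/\ell\Z)$. The admissible magnetizations form the class
$\cA$ of all $m=(u,v)\in H^1_{\rm loc}(Q_\ell;\Sph)$ with
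\begin{equation}\label{bc}
  m=\pm e_1\qquad\text{for }\pm x_1>1.
\end{equation}
We fix a background field $M=(U,V)\in C^1(Q_\ell;\Sph)$ with compactly supported
gradient such that $\int_{Q_\ell}\nabla\cdot(m-M)\,dx=0$ for $m\in\cA$. The
field $M$ is constant near each end of $Q_\ell$, and the last condition says
that the two values of $U$ differ by $2$. Hence $M=\pm e_1$ for large $\pm x_1$,
and $m-M$ is supported in a compact set which does not depend on $m$. For
$\lam\geq0$, $\eps\in(0,\frac14)$ and $m\in\cA$, the energy is
\begin{equation}\label{EE}
  E_\eps[m]:=F_\eps[m]+\frac{\pi\lam}{2\Le}\int_{Q_\ell}
  \big||\nabla|^{-\frac12}\nabla\cdot(m-M)\big|^2\,dx,
\end{equation}
where the second term is the stray field energy and
\[
  F_\eps[m]:=\frac12\int_{Q_\ell}\Big(\eps|\nabla m|^2+\frac{v^2}{\eps}\Big)\,dx
\]
is the sum of the exchange and anisotropy energies.

The limit configurations form the class $\cA_0$ of all
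$m=(u,0)\in BV_{\rm loc}(Q_\ell;\{\pm e_1\})$ which satisfy \eqref{bc}. For
$m\in\cA_0$ we denote by $\cS_m$ the jump set and by $n$ its unit normal,
oriented so that $Du=2n\,\cH^1\res\cS_m$. We set
\begin{equation}\label{E0}
  E_0[m]:=2\int_{\cS_m}f\big(\sqrt\lam\,|n\cdot e_1|\big)\,d\cH^1,
  \qquad
  f(s):=\begin{cases}1+s^2&\text{for }s\leq1,\\ 2s&\text{for }s>1.\end{cases}
\end{equation}
Both $E_\eps$ and $E_0$ are extended by $+\infty$ to the rest of
$M+L^1(Q_\ell;\R^2)$.

\medskip

\textbf{Main result and discussion.} We prove the main theorem of \cite{KS}:

\begin{theorem}[$\Gamma$--convergence]\label{thm}
  Let $\lam\geq0$. Every sequence $m_\eps\in\cA$ with
  $\limsup_{\eps\to0}E_\eps[m_\eps]<\infty$ has a subsequence which converges in
  $L^1$ to an element of $\cA_0$. Moreover, $E_0$ is the $\Gamma$--limit of
  $E_\eps$ in $M+L^1(Q_\ell;\R^2)$ as $\eps\to0$. In particular:
  \begin{enumerate}
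  \item If $m_\eps\in\cA$ and $m_\eps\to m\in\cA_0$ in $L^1$, then
    $\liminf_{\eps\to0}E_\eps[m_\eps]\geq E_0[m]$.
  \item Every $m\in\cA_0$ is the $L^1$--limit of a sequence $m_\eps\in\cA$ with
    $\limsup_{\eps\to0}E_\eps[m_\eps]\leq E_0[m]$.
  \end{enumerate}
\end{theorem}

The proof of (i) in \cite{KS} is by duality, with a test function concentrated
near a modified level set of $u_\eps$. It requires Gauss--Bonnet estimates for
parallel curves, a procedure to discard small loops, a covering of the jump set
by balls, and bounds for the interaction between these balls. For (ii), the
interactions between the edges and rounded corners of a polygon are estimated
one by one. The proof below needs none of these steps. It involves no
localization, and the level sets of $u_\eps$ play no role in the lower bound.

\medskip

Several ingredients have a history. For $\lam=0$ the result is of
Modica--Mortola type, see \cite{Mo,ABV}, and we use Modica's transition profile.
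Our upper bound for nonlocal forms (Proposition \ref{prp-norm}(i)) is a
directional version of the sharp interpolation inequality of Kn\"upfer, Muratov
and Nolte \cite{KMN}. It is obtained by the same splitting into three ranges of
scales, which goes back to \cite{DKO}; see also \cite{MS} for a related sharp
interface problem. Lower bounds like Proposition \ref{prp-norm}(ii) are known
for $H^{\frac12}$--type energies with positive kernels, from the work of
Alberti, Bouchitt\'e and Seppecher \cite{ABS}, Garroni and M\"uller \cite{GM},
and Conti, Garroni and M\"uller \cite{CGM}. We derive ours from the
subadditivity of the $L^1$--modulus of continuity, a device familiar from
\cite{BBM}. The representation of planar norms in Lemma \ref{lem-zonoid} is
classical \cite{Bo}; see \cite{Br} for the role of such representations in
lattice models. Finally, our zigzag is a laminate as in relaxation theory
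\cite{Da,AB}, with the optimal slope found in \cite{KS}.

\medskip

The results for positive kernels do not apply to \eqref{EE}, because the finite
difference kernel of the stray field energy changes sign. The step which
overcomes this, and which to our knowledge is new, is \eqref{chain} below: we
convert the local energy into a nonlocal one, add the two symbols, and convexify
the sum. Apart from Plancherel's identity, Sard's theorem, the coarea formula
and basic facts on $BV$ functions \cite{AFP}, everything we use is proved here.

\medskip

\textbf{Notation.} Limits $\eps\to0$ are taken along an arbitrary sequence.
Norms $\|\cdot\|_{L^p}$ refer to $Q_\ell$, and
$\Delta_h\phi:=\phi(\cdot+h)-\phi$ for $h\in\R^2$. Unless stated otherwise,
constants $C$ depend only on $\ell$, $M$, $\lam$, on the energy bound $K$ and on
the norm $\Phi$ under consideration. For $\xi\in\R\times\frac{2\pi}\ell\Z$ we set
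$\widehat\phi(\xi):=(2\pi\ell)^{-\frac12}\int_{Q_\ell}e^{i\xi\cdot x}\phi\,dx$,
and $\int d\xi$ stands for integration in $\xi_1$ and summation in $\xi_2$. Thus
$\|\phi\|_{L^2}^2=\int|\widehat\phi|^2d\xi$, and by definition
$\int_{Q_\ell}||\nabla|^{-\frac12}\phi|^2dx=\int|\xi|^{-1}|\widehat\phi|^2d\xi$.

A \emph{symbol} is a continuous, even, positively one--homogeneous function
$\Phi:\R^2\to[0,\infty)$. It defines a nonlocal form and a line energy,
\begin{align*}
  N_\eps[m;\Phi]&:=\frac{\pi}{2\Le}\int\Phi(\xi)\,\big|\widehat{u-U}\big|^2\,d\xi
  &&\text{for }m=(u,v)\in\cA,\\
  P[m;\Phi]&:=2\int_{\cS_m}\Phi(n)\,d\cH^1&&\text{for }m\in\cA_0.
\end{align*}
Both are additive and monotone in $\Phi$.

\subsection{Overview and strategy for the proofs}\label{sus-strategy}

Three symbols will be used:
\begin{equation}\label{symbols}
  \psi(\xi):=\frac{\xi_1^2}{|\xi|},\qquad
  G(\xi):=|\xi|+\lam\psi(\xi),\qquad
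  H(\xi):=|\xi|\,f\Big(\sqrt\lam\,\frac{|\xi_1|}{|\xi|}\Big).
\end{equation}
The symbol $\psi$ belongs to the stray field, $2G(n)$ is the energy per length
of a straight wall, and $E_0=P[\,\cdot\,;H]$ on $\cA_0$.

\medskip

\textbf{Compactness.} This is the usual argument. Let $m=(u,v)\in\cA$ with
$F_\eps[m]\leq K$. From $u^2+v^2=1$ and $u\nabla u=-v\nabla v$ we get
$|\nabla u|=|v||\nabla m|$. Therefore
\begin{equation}\label{apriori}
  \|\nabla u\|_{L^1}\leq F_\eps[m]\leq K,\qquad
  \|1-u^2\|_{L^1}=\|v\|_{L^2}^2\leq2K\eps,\qquad
  \|\nabla m\|_{L^2}^2\leq\frac{2K}\eps.
\end{equation}
Since $F_\eps\leq E_\eps$, these bounds hold along a sequence $m_\eps$ with
bounded energy. By \eqref{bc} and the compactness theorem in $BV$, we have
$v_\eps\to0$ and, for a subsequence, $u_\eps\to u$ in $L^1$, where
$u\in BV_{\rm loc}$ and $u^2=1$. Thus $(u,0)\in\cA_0$, which proves the first
assertion of Theorem \ref{thm}. It also shows that the lower $\Gamma$--limit is
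$+\infty$ outside $\cA_0$, so that only (i) and (ii) remain.

\medskip

\textbf{Liminf inequality.} The central estimate is Proposition \ref{prp-norm}:
if $\Phi$ is a norm, then along sequences $m_\eps\to m$ of bounded energy
\begin{equation}\label{sandwich}
  P[m;\Phi]-o(1)\ \leq\ N_\eps[m_\eps;\Phi]\ \leq\
  \int_{Q_\ell}\Phi(\nabla u_\eps)\,dx+o(1).
\end{equation}
The second inequality, for the Euclidean norm, bounds $F_\eps$ from below by a
nonlocal form. The stray field energy equals $\lam N_\eps[m_\eps;\psi]+o(1)$. As
$G\geq H$ and $H$ is a norm, we get
\begin{equation}\label{chain}
  E_\eps[m_\eps]\ \geq\ N_\eps[m_\eps;G]-o(1)\ \geq\ N_\eps[m_\eps;H]-o(1)
  \ \geq\ E_0[m]-o(1).
\end{equation}
The details are given in Section \ref{sec-lower}.

\medskip

\textbf{Limsup inequality.} The symbol $\psi$ is a difference of two norms.
Hence \eqref{sandwich} also bounds the stray field energy from above, and the
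standard transition layer around a smooth wall has limit energy at most
$P[m;G]$. To pass from $G$ to $H$, we add an explicit sawtooth to a
mollification of $u$ and take a level set. This is done in Section
\ref{sec-upper}.

\section{Proof of Theorem \ref{thm} -- liminf--inequality}\label{sec-lower}

\subsection{Convex symbols}

We begin with two elementary facts on norms in the plane.

\begin{lemma}[Limit density]\label{lem-H}
  The symbol $H$ is a norm, it is nondecreasing in $|\xi_2|$, and $H\leq G$.
  Furthermore, $R(\xi):=2|\xi|-\psi(\xi)$ is a norm.
\end{lemma}

\begin{proof}
  For $s\in\R$ we have $1-a^2+2as=1+s^2-(a-s)^2$. The maximum of this expression
  over $|a|\leq1$ is $f(|s|)$. Hence $H\leq G$ and
  \[
    H(\xi)=\max_{|a|\leq1}\big\{(1-a^2)|\xi|+2a\sqrt\lam\,\xi_1\big\}.
  \]
  Each function in braces is convex in $\xi$ and nondecreasing in $|\xi_2|$, and
  so is $H$. Since also $H(\xi)\geq|\xi|$, the symbol $H$ is a norm. For
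  $\lam=1$ we have $H(\xi)=|\xi|+\xi_1^2/|\xi|$. Exchanging the coordinates
  shows that $R(\xi)=|\xi|+\xi_2^2/|\xi|$ is a norm.
\end{proof}

\begin{lemma}[Decomposition of planar norms]\label{lem-zonoid}
  For every norm $\Phi$ on $\R^2$ there is a finite positive measure $\mu$ on
  $\Sph$ such that $\Phi(\xi)=\int_{\Sph}|\xi\cdot e|\,d\mu(e)$ for all
  $\xi\in\R^2$.
\end{lemma}

\begin{proof}
  Let $B$ be the unit ball of the dual norm, so that
  $\Phi(\xi)=\max_{z\in B}\xi\cdot z$, and let $\gamma$ be an arclength
  parametrization of the closed convex curve $\p B$. In one turn around $\p B$,
  the function $\xi\cdot\gamma$ moves monotonically from $-\Phi(\xi)$ to
  $\Phi(\xi)$ and back. Hence $\int|\xi\cdot\gamma'(s)|\,ds=4\Phi(\xi)$, and we
  take for $\mu$ the image of $\frac14ds$ under $\gamma'$.
\end{proof}

\subsection{Estimates for the nonlocal forms}

For the symbol $\Phi_e(\xi):=|\xi\cdot e|$, the form $N_\eps$ is to leading
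order a logarithmic average of difference quotients. These are measured in $L^1$
rather than in $L^2$, because $u$ is close to $\pm1$.

\begin{lemma}[Finite difference representation]\label{lem-dir}
  Let $m=(u,v)\in\cA$ with $F_\eps[m]\leq K$. Then, uniformly in $e\in\Sph$,
  \[
    \bigg|N_\eps[m;\Phi_e]-\frac1\Le\int_\eps^1
    \frac{\|\Delta_{te}u\|_{L^1}}{t}\,\frac{dt}{t}\bigg|\leq\frac C\Le.
  \]
\end{lemma}

\begin{proof}
  Let $w:=u-U$. Since $\int_0^\infty|e^{iat}-1|^2t^{-2}dt=\pi|a|$ for $a\in\R$,
  Plancherel's identity gives
  \begin{equation}\label{planch}
    2\Le\,N_\eps[m;\Phi_e]=\int_0^\infty\|\Delta_{te}w\|_{L^2}^2\,\frac{dt}{t^2}.
  \end{equation}
  For $t<\eps$ we use
  $\|\Delta_{te}w\|_{L^2}^2\leq t^2\|\nabla w\|_{L^2}^2\leq Ct^2/\eps$, which
  follows from \eqref{apriori}. For $t>1$ we use
  $\|\Delta_{te}w\|_{L^2}^2\leq4\|w\|_{L^2}^2\leq C$. Together, these two ranges
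  contribute at most $C$ to \eqref{planch}.

  Now let $\eps<t<1$. Since $\|\Delta_{te}u\|_{L^1}\leq Kt$ and $\nabla U$ is
  bounded with compact support,
  \[
    \Big|\|\Delta_{te}w\|_{L^2}^2-\|\Delta_{te}u\|_{L^2}^2\Big|
    \leq\|\Delta_{te}U\|_{L^\infty}
    \big(2\|\Delta_{te}u\|_{L^1}+\|\Delta_{te}U\|_{L^1}\big)\leq Ct^2.
  \]
  For $-1\leq b\leq a\leq1$ we have
  \[
    0\leq2(a-b)-(a-b)^2=(a-b)(1-a)+(a-b)(1+b)\leq(1-a^2)+(1-b^2).
  \]
  We apply this to the two values $u(x)$ and $u(x+te)$ and integrate. By
  \eqref{apriori},
  \[
    0\leq2\|\Delta_{te}u\|_{L^1}-\|\Delta_{te}u\|_{L^2}^2\leq4K\eps.
  \]
  Thus $\|\Delta_{te}w\|_{L^2}^2$ differs from $2\|\Delta_{te}u\|_{L^1}$ by at
  most $C(t^2+\eps)$. The claim follows since
  $\int_\eps^1(t^2+\eps)t^{-2}dt\leq2$.
\end{proof}

\begin{proposition}[Two--sided bound for norms]\label{prp-norm}
  Let $\Phi$ be a norm on $\R^2$, and let $m_\eps=(u_\eps,v_\eps)\in\cA$ with
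  $F_\eps[m_\eps]\leq K$.
  \begin{enumerate}
  \item We have
    $\displaystyle N_\eps[m_\eps;\Phi]\leq\int_{Q_\ell}\Phi(\nabla u_\eps)\,dx+\frac C\Le$.
  \item If $m_\eps\to m=(u,0)\in\cA_0$ in $L^1$, then
    $\displaystyle\liminf_{\eps\to0}N_\eps[m_\eps;\Phi]\geq P[m;\Phi]$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By Lemma \ref{lem-zonoid}, Tonelli's theorem and Fatou's lemma, it suffices to
  prove both assertions for $\Phi_e$ in place of $\Phi$, with $C$ independent of
  $e\in\Sph$. We write $\omega_\eps(t):=\|\Delta_{te}u_\eps\|_{L^1}$. Note that
  $\frac{dt}{t\Le}$ is a probability measure on $(\eps,1)$.

  \textit{(i):} This follows from Lemma \ref{lem-dir} and
  $\omega_\eps(t)\leq t\|e\cdot\nabla u_\eps\|_{L^1}$.

  \textit{(ii):} By the triangle inequality $\omega_\eps$ is subadditive, and
  $\omega_\eps(t)\leq Kt$ by \eqref{apriori}. Given $s,t>0$, we write $s=kt+r$
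  with $k\in\N\cup\{0\}$ and $0\leq r<t$. Then
  \[
    \frac{\omega_\eps(s)}{s}\leq\frac{k\,\omega_\eps(t)+\omega_\eps(r)}{s}
    \leq\frac{\omega_\eps(t)}{t}+\frac{Kt}{s}.
  \]
  We average this over $t\in(\eps,1)$ with respect to $\frac{dt}{t\Le}$. By Lemma
  \ref{lem-dir},
  \[
    \frac{\omega_\eps(s)}{s}\leq N_\eps[m_\eps;\Phi_e]+\frac{C+K/s}{\Le}.
  \]
  Letting $\eps\to0$ for fixed $s$ yields
  $\|s^{-1}\Delta_{se}u\|_{L^1}\leq\liminf_{\eps\to0}N_\eps[m_\eps;\Phi_e]$. As
  $s\to0$, the difference quotients $s^{-1}\Delta_{se}u$ converge to $e\cdot Du$
  in the sense of distributions. The claim follows from the lower semicontinuity
  of the total variation, since $|e\cdot Du|(Q_\ell)=P[m;\Phi_e]$.
\end{proof}

For the Euclidean norm, assertion (i) and \eqref{apriori} give
\begin{equation}\label{loc-nonloc}
  N_\eps[m;|\cdot|]\leq F_\eps[m]+\frac C\Le
  \qquad\text{for all }m\in\cA\text{ with }F_\eps[m]\leq K.
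\end{equation}
Next we show that the component $v$ does not contribute to the stray field
energy in leading order.

\begin{lemma}[Stray field energy]\label{lem-stray}
  Let $m=(u,v)\in\cA$ with $F_\eps[m]\leq K$. Then
  \[
    \big|E_\eps[m]-F_\eps[m]-\lam N_\eps[m;\psi]\big|\leq C\Le^{-\frac12}.
  \]
\end{lemma}

\begin{proof}
  Let $X:=\xi_1|\xi|^{-\frac12}\,\widehat{u-U}$ and
  $Y:=\xi_2|\xi|^{-\frac12}(\widehat v-\widehat V)$, and let $\|\cdot\|$ be the
  norm of $L^2(d\xi)$. Then
  \[
    E_\eps[m]-F_\eps[m]=\frac{\pi\lam}{2\Le}\|X+Y\|^2,\qquad
    N_\eps[m;\psi]=\frac{\pi}{2\Le}\|X\|^2.
  \]
  From $\psi\leq|\cdot|$ and \eqref{loc-nonloc} we get $\|X\|^2\leq C\Le$. By
  Cauchy--Schwarz and \eqref{apriori},
  $\int|\xi||\widehat v|^2d\xi\leq\|v\|_{L^2}\|\nabla v\|_{L^2}\leq2K$. Since
  $V\in C^1_c(Q_\ell)$, it follows that $\|Y\|\leq C$. Hence
  $\big|\|X+Y\|^2-\|X\|^2\big|\leq2\|X\|\|Y\|+\|Y\|^2\leq C\Le^{\frac12}$.
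\end{proof}

\subsection{Conclusion of proof}

\begin{proof}[Proof of Theorem \ref{thm}\textup{(i)}]
  We may assume that the lower limit is finite and, after passing to a
  subsequence which attains it, that $F_\eps[m_\eps]\leq E_\eps[m_\eps]\leq K$.
  By Lemma \ref{lem-stray}, by \eqref{loc-nonloc} and since
  $|\cdot|+\lam\psi=G\geq H$,
  \[
    E_\eps[m_\eps]+C\Le^{-\frac12}
    \ \geq\ N_\eps[m_\eps;|\cdot|]+\lam N_\eps[m_\eps;\psi]
    \ =\ N_\eps[m_\eps;G]\ \geq\ N_\eps[m_\eps;H].
  \]
  By Lemma \ref{lem-H}, $H$ is a norm. Proposition \ref{prp-norm}(ii) then gives
  $\liminf_{\eps\to0}E_\eps[m_\eps]\geq P[m;H]=E_0[m]$.
\end{proof}

\section{Proof of Theorem \ref{thm} -- limsup--inequality}\label{sec-upper}

We call $m=(u,0)\in\cA_0$ \emph{regular} if $\{u=1\}$ agrees, up to a null set,
with an open set whose boundary $\cS_m$ is a smooth compact one--dimensional
submanifold of $\{|x_1|<1\}$.

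\subsection{Construction of recovery sequence}

We first approximate a general wall by regular walls whose unrelaxed energy
$P[\,\cdot\,;G]$ is asymptotically at most $E_0[m]$.

\begin{lemma}[Zigzag approximation]\label{lem-zigzag}
  For every $m=(u,0)\in\cA_0$ and $\delta\in(0,1)$ there is a regular
  $m'\in\cA_0$ with
  \[
    \|m'-m\|_{L^1}\leq2\delta\qquad\text{and}\qquad
    (1-\delta)P[m';G]\leq E_0[m]+\delta.
  \]
\end{lemma}

\begin{proof}
  We say that $w:Q_\ell\to\R$ is \emph{pinned} if there is $a\in(0,1)$ such that
  $w=\pm1$ for $\pm x_1\geq a$.

  \medskip

  \textit{Step 1: Smoothing.} There is a smooth pinned function $w$ with
  \begin{equation}\label{step1}
    \|w-u\|_{L^1}<\delta^2,\qquad\int_{Q_\ell}H(\nabla w)\,dx\leq E_0[m].
  \end{equation}
  Indeed, let $u_r:=\rho_r*u$, where $\rho_r\geq0$ is a standard mollifier
  supported in the ball of radius $r$. Since $H$ is a norm, we have
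  $H(\nabla u_r)\leq\rho_r*(2H(n)\,\cH^1\res\cS_m)$ and hence
  $\int H(\nabla u_r)\,dx\leq E_0[m]$. With $b:=1+2r$, the function
  $w(x):=u_r(bx_1,x_2)$ is pinned, and it converges to $u$ in $L^1$ as $r\to0$.
  By a change of variables and the monotonicity in Lemma \ref{lem-H},
  \[
    \int_{Q_\ell}H(\nabla w)\,dx=\int_{Q_\ell}H(\p_1u_r,b^{-1}\p_2u_r)\,dx
    \leq\int_{Q_\ell}H(\nabla u_r)\,dx.
  \]
  Thus \eqref{step1} holds for small $r$.

  \medskip

  \textit{Step 2: Adding a sawtooth.} There is a smooth pinned function
  $\tilde w$ with
  \begin{equation}\label{step2}
    \|\tilde w-u\|_{L^1}<\delta^2,\qquad
    \int_{Q_\ell}G(\nabla\tilde w)\,dx<E_0[m]+\delta.
  \end{equation}
  For $\lam\leq1$ we have $G=H$ and take $\tilde w:=w$. Let $\lam>1$ and
  $c:=\sqrt{\lam-1}$. By \eqref{symbols},
  \begin{equation}\label{HG}
    H(\xi)=\begin{cases}
      G(\xi)&\text{if }|\xi_2|\geq c|\xi_1|,\\
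      2\sqrt\lam\,|\xi_1|=G(\xi_1,\pm c|\xi_1|)&\text{if }|\xi_2|<c|\xi_1|.
    \end{cases}
  \end{equation}
  The functions $A_\pm:=\max\{c|\p_1w|\mp\p_2w,\,0\}$ are Lipschitz with compact
  support in $\{|x_1|<1\}$. For $k\in\N$ and $p:=\ell/k$ we define
  \[
    z(x):=\min\big\{A_+(x)\,(x_2-jp),\ A_-(x)\,((j+1)p-x_2)\big\}
    \quad\text{for }jp\leq x_2\leq(j+1)p,
  \]
  where $j=0,\dots,k-1$. Since $z$ vanishes on the lines $x_2=jp$, it is
  Lipschitz on $Q_\ell$. Moreover, $w+z$ is pinned and $z=O(p)$. Here and in the
  rest of this step, the implied constants depend only on $w$, $\lam$ and
  $\ell$.

  Recall that the gradients of two Lipschitz functions agree a.e.\ on the set
  where the functions agree. On the set $\{|\p_2w|\geq c|\p_1w|\}$, one of
  $A_\pm$ vanishes, so that $z=0$ and $\nabla z=0$ a.e. On its complement both
  $A_\pm$ are positive. At a.e.\ point there, $\nabla z=\pm A_\pm e_2+O(p)$ for
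  one of the two signs, that is,
  \[
    \nabla(w+z)=(\p_1w,\pm c|\p_1w|)+O(p).
  \]
  As $G$ is Lipschitz, \eqref{HG} gives in both cases
  \[
    G(\nabla(w+z))=H(\nabla w)+O(p)\qquad\text{a.e.\ in }\{|x_1|<1\}.
  \]
  Both gradients vanish outside this set. By \eqref{step1}, the function $w+z$
  therefore satisfies the strict inequalities \eqref{step2} for large $k$. We
  take for $\tilde w$ a sufficiently fine mollification of $w+z$.

  \medskip

  \textit{Step 3: Choice of a level set.} By the coarea formula,
  \[
    \int_{-1+\delta}^{1-\delta}\int_{\{\tilde w=t\}}
    G\Big(\frac{\nabla\tilde w}{|\nabla\tilde w|}\Big)\,d\cH^1\,dt
    \leq\int_{Q_\ell}G(\nabla\tilde w)\,dx<E_0[m]+\delta.
  \]
  By Sard's theorem we can choose a regular value $t$ of $\tilde w$ with
  $|t|<1-\delta$ for which the inner integral is at most
  $(E_0[m]+\delta)/(2-2\delta)$. Then $m':=(\sgn(\tilde w-t),0)$ is regular and
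  satisfies the energy bound. Where $m'\neq m$ we have $|\tilde w-u|\geq\delta$.
  Hence $\|m'-m\|_{L^1}\leq2\delta^{-1}\|\tilde w-u\|_{L^1}\leq2\delta$.
\end{proof}

Around a regular wall we insert the one--dimensional profile of \cite{Mo}.

\begin{definition}[Transition layer]\label{def-meps}
  Let $\theta_\eps$ be the solution of
  \[
    \eps\,\theta_\eps'=(\cos^2\theta_\eps+\eps)^{\frac12},\qquad\theta_\eps(0)=0.
  \]
  It is odd and $\theta_\eps'\geq\eps^{-\frac12}$, so it reaches $\pm\frac\pi2$
  at points $\pm r_\eps$ with $0<r_\eps\leq\frac\pi2\sqrt\eps$. We redefine
  $\theta_\eps(s):=\pm\frac\pi2$ for $\pm s>r_\eps$. For regular
  $m=(u,0)\in\cA_0$, let $d$ be the signed distance to $\cS_m$, positive in
  $\{u=1\}$, and set
  \[
    m_\eps:=\big(\sin\theta_\eps(d),\,\cos\theta_\eps(d)\big).
  \]
\end{definition}

The map $m_\eps$ is Lipschitz and agrees with $m$ on $\{|d|\geq r_\eps\}$. Hence
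$m_\eps\in\cA$ for small $\eps$, and $m_\eps\to m$ in $L^1$.

\subsection{Estimate for recovery sequence}

No singular integral has to be computed, since the stray field energy is already
controlled by Proposition \ref{prp-norm}.

\begin{lemma}[Energy of the transition layer]\label{lem-layer}
  Let $m\in\cA_0$ be regular and let $m_\eps$ be as in Definition
  \ref{def-meps}. Then $\limsup_{\eps\to0}E_\eps[m_\eps]\leq P[m;G]$.
\end{lemma}

\begin{proof}
  On $(-r_\eps,r_\eps)$ we have
  \[
    \frac12\Big(\eps|\theta_\eps'|^2+\frac{\cos^2\theta_\eps}{\eps}\Big)
    \leq\eps|\theta_\eps'|^2\leq(\cos\theta_\eps+\sqrt\eps)\,\theta_\eps',
  \]
  and the right hand side has integral $2+\pi\sqrt\eps$. We have $|\nabla d|=1$
  a.e., and $\cH^1(\{d=s\})\to\cH^1(\cS_m)$ as $s\to0$ because $\cS_m$ is smooth
  and compact. The coarea formula thus yields
  \[
    \limsup_{\eps\to0}F_\eps[m_\eps]\leq2\cH^1(\cS_m)=P[m;|\cdot|].
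  \]
  In particular $F_\eps[m_\eps]$ is bounded. By Lemma \ref{lem-H} we have
  $\psi=2|\cdot|-R$, where $R$ is a norm. We apply \eqref{loc-nonloc} to the
  first term and Proposition \ref{prp-norm}(ii) to the second:
  \begin{align*}
    \limsup_{\eps\to0}N_\eps[m_\eps;\psi]
    &\leq2\limsup_{\eps\to0}F_\eps[m_\eps]-\liminf_{\eps\to0}N_\eps[m_\eps;R]\\
    &\leq2P[m;|\cdot|]-P[m;R]=P[m;\psi].
  \end{align*}
  By Lemma \ref{lem-stray} we conclude that
  $\limsup_{\eps\to0}E_\eps[m_\eps]\leq P[m;|\cdot|]+\lam P[m;\psi]=P[m;G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}\textup{(ii)}]
  Let $m\in\cA_0$. By Lemma \ref{lem-zigzag} there are regular $m^{(j)}\in\cA_0$
  with $m^{(j)}\to m$ in $L^1$ and $\limsup_{j\to\infty}P[m^{(j)};G]\leq E_0[m]$.
  By Lemma \ref{lem-layer}, each $m^{(j)}$ is the $L^1$--limit of a sequence
  $m^{(j)}_\eps\in\cA$ with
  $\limsup_{\eps\to0}E_\eps[m^{(j)}_\eps]\leq P[m^{(j)};G]$. If
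  $j(\eps)\to\infty$ sufficiently slowly, then $m_\eps:=m_\eps^{(j(\eps))}$
  converges to $m$ in $L^1$ and satisfies
  $\limsup_{\eps\to0}E_\eps[m_\eps]\leq E_0[m]$.
\end{proof}

\end{document}
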